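\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator*{\argmax}{arg\,max}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\calW}{\mathcal W}
\newcommand{\calO}{\mathcal O}
\newcommand{\calL}{\mathcal L}
\newcommand{\Qn}{\overline Q^{(n)}}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}

\title{Fluid Limits and Stability of Fragmented\\ Limit-Order Markets: Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Muhle-Karbe, Neuman and Shadmi have shown that the order-routing model of Maglaras, Moallemi and Zheng converges, under fluid scaling, to a system of ODEs with a singularity at the origin. We give a short proof of this theorem that needs no tightness, truncation, coupling or stopping times. It uses fewer assumptions and gives the convergence rate $n^{-1/2}$. We also obtain both of their stability theorems from one explicit Lyapunov function. This function yields global stability for any number of heterogeneous exchanges, a case they left open.
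\end{abstract}

\begin{description}
\item[Mathematics Subject Classification (2020):] 60K25, 90B22, 34D23
\item[JEL Classification:] C02, C62
\item[Keywords:] order routing, fragmented markets, fluid limits, Lyapunov functions
\end{description}

\section{Introduction}

A stock is typically traded on several exchanges at once. An investor who places a limit order must therefore choose a venue, weighing the rebate it pays against the time the order will wait there. \citet{MMZ} (henceforth MMZ) model this choice by a system of parallel queues and analyze the equilibrium of its fluid approximation. They prove that the equilibrium is stable when there are two exchanges.

The fluid approximation was justified by \citet{MNS} (henceforth MNS). Their main theorem states that the rescaled queues converge to the solution of the fluid equations. The obstacle is that the service rates are discontinuous at the origin. MNS truncate the rates, prove tightness in the Skorokhod space, identify the limit points of the truncated systems, and remove the truncation by a coupling. We know of no other proof of their theorem.

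The present paper compares the original queues with the fluid path directly. A sign check shows that the fluid path stays in a compact set $K$ on which no queue is empty. The drift $\Psi$ is singular but \emph{bounded}, and this leads to the estimate
\[
|\Psi(x)-\Psi(y)|\le L|x-y|\qquad\text{for $y\in K$ and \emph{every} state $x$.}
\]
Gronwall's inequality needs nothing more, because one of the two points being compared always lies on the fluid path. In particular, there is no need to keep the random system away from the singularity. Deriving fluid limits from a martingale bound and Gronwall's inequality is a classical method, due to \citet{Kurtz}; see \citet{DN} for a survey. Our observation is that it applies to this model without modifying or stopping the process.

We then consider the long-run behavior of the fluid system. MNS prove local stability by a spectral analysis of the Jacobian. With an additional geometric argument, they prove global stability when all exchanges are equally attractive to market orders, and they leave the general case open. We replace both arguments by one Lyapunov identity, which also settles the general case. For constant arrival rates, our Lyapunov function is a weighted relative entropy of arrival and service rates. Entropy functions for related service rules were used by \citet{Bramson}, and a Lyapunov function built from a Legendre transform by \citet{Massoulie}. Our use of the monotonicity of the arrival rates was suggested by the multiplier method of \citet{ZF}. No result from these papers, or from MMZ or MNS, is used in the proofs.

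\paragraph{Structure of the paper:} Section~\ref{sec:model} recalls the model and Section~\ref{sec:results} states the results. The fluid limit is proved in Section~\ref{sec:lln} and its stability in Section~\ref{sec:stab}.

\paragraph{Notation:}
\begin{itemize}
\item $[N]=\{1,\dots,N\}$, $\R_+=[0,\infty)$ and $\calO=(0,\infty)^N$.
\item For $x\in\R^N$, we write $|x|=\sum_i|x^i|$, and $x^+$ is the coordinatewise positive part. For a path $x$, we set $\|x\|_T=\sup_{t\le T}|x_t|$.
\item $\vee$ and $\wedge$ denote maximum and minimum, and $\min\emptyset=\infty$.
\end{itemize}

\section{The Order-Routing Model}\label{sec:model}

We follow the formulation in Section~2 of MNS. There are $N$ exchanges, and $Q^i_t$ is the volume of limit orders waiting at exchange $i$ at time $t$. All order sizes are positive integers with finite second moments. The initial state and the Poisson clocks, order sizes and investor types below are mutually independent.

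\subsection{Market Orders}

Fix $\mu>0$ and weights $\beta\in\calO$, with smallest entry $\beta_{\min}$ and largest entry $\beta_{\max}$. In state $q\in\R^N_+$, market orders reach exchange $i$ at rate
\[
\mu_i(q)=\mu\frac{\beta_iq^i}{\beta\cdot q}\quad(q\ne0),\qquad\mu_i(0)=0.
\]
The quantity $\beta\cdot q$ is called the \emph{workload}. The cumulative volume of these orders is $D^i_t=M^i(\int_0^t\mu_i(Q_s)ds)$, where $M^i$ is a compound Poisson process with rate one and mean jump size $v$.

\subsection{Limit Orders}

Exchange $i$ receives a dedicated flow $A^{d,i}$, which is compound Poisson with rate $\lambda_i>0$ and mean jump size $b^{d,i}$. In addition, optimizing investors arrive at the jump times $\tau_k$ of a Poisson process with rate $\Lambda>0$. They have iid order sizes $B^o_k$ with mean $b^o$, and iid types $\gamma_k>0$ with a continuous distribution function $F$.

The exchanges pay distinct rebates $r_i\ge0$. An investor may also trade immediately; this option has index $0$ and rebate $r_0<0$. Set $c_0=0$ and $c_i=1/(v\mu\beta_i)$ for $i\in[N]$. The expected delay in a nonempty queue $i$ is $q^i/(v\mu_i(q))=c_i\,\beta\cdot q$, and an investor of type $\gamma$ chooses
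\begin{equation}\label{route}
i^*(\gamma,q)\in\argmax_{i\in[N]\cup\{0\}}\big\{\gamma r_i-c_i(\beta\cdot q)\ind{i\neq0,\;q^i>0}\big\}.
\end{equation}
For each $q$, ties occur for only finitely many $\gamma$. The optimized flow to exchange $i$ and the probability of choosing that exchange are
\[
A^{o,i}_t=\sum_{\tau_k\le t}B^o_k\ind{i^*(\gamma_k,Q_{\tau_k-})=i},\qquad
\chi_i(q)=\int\ind{i^*(\gamma,q)=i}\,dF(\gamma).
\]

\subsection{Queue Dynamics}

The vector of queue lengths is
\begin{equation}\label{queue}
Q_t=(Q_0+A^d_t+A^o_t-D_t)^+.
\end{equation}
All rates are bounded, so this determines $Q$ jump by jump for all times.

\section{Main Results}\label{sec:results}

\subsection{The Fluid Scaling Limit}

\paragraph{Fluid Scaling}
In the $n$-th system $Q^{(n)}$, the rates $\lambda_i$, $\Lambda$ and $\mu$ are multiplied by $n$. Let $\Qn=Q^{(n)}/n$. In this system market orders arrive at the rates $n\mu_i(\Qn_t)$, and investors choose $i^*(\gamma,\Qn_{t-})$.

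\paragraph{The Fluid Equations}
Fix $\calQ_0\in\calO$. The fluid equations for a path $\calQ$ in $\R^N_+$ are
\begin{equation}\label{FE}
\calQ_t=\calQ_0+\int_0^t\Psi(\calQ_s)ds,\qquad
\Psi_i(q)=b^{d,i}\lambda_i+b^o\Lambda\chi_i(q)-v\mu_i(q).
\end{equation}
We write $\calW_t=\beta\cdot\calQ_t$. Since $0\le\chi_i\le1$ and $0\le\mu_i\le\mu$, the drift $\Psi$ is bounded on $\R^N_+$.

To compute $\chi_i$, let $j$ range over $[N]\cup\{0\}$ and define
\[
a_i^-=\max_{r_j<r_i}\frac{c_i-c_j}{r_i-r_j},\qquad
a_i^+=\min_{r_j>r_i}\frac{c_j-c_i}{r_j-r_i},\qquad
a=\min_{i\in[N]}\frac{c_i}{r_i-r_0}>0.
\]
Taking $j=0$ shows that $a_i^-\ge a$.\footnote{In fact $a=\min_ia_i^-$, which is the constant used by MNS. Indeed, if $i$ attains the minimum defining $a$, then $c_i-c_j\le a(r_i-r_j)$ for all $j$, so $a_i^-\le a$.} Let $q\in\calO$ and $w=\beta\cdot q$. Comparing the options in \eqref{route} in pairs shows that exchange $i$ is optimal exactly when $a_i^-w\le\gamma\le a_i^+w$, and option $0$ exactly when $\gamma\le aw$. With $F(\infty)=1$, we obtain
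\begin{equation}\label{chi}
\chi_i(q)=F\big((a_i^+\vee a_i^-)w\big)-F(a_i^-w),\qquad
\sum_{i=1}^N\chi_i(q)=1-F(aw).
\end{equation}
In particular, $\Psi$ is continuous on $\calO$.

\paragraph{Assumptions}
Under condition (ii) below, the continuity of $F$ provides a workload $\calW^*>0$ at which total inflow equals total outflow:
\begin{equation}\label{Wstar}
\sum_{i=1}^Nb^{d,i}\lambda_i+b^o\Lambda\big(1-F(a\calW^*)\big)=v\mu.
\end{equation}
As in MNS, let $\kappa=\beta_{\min}\beta_{\max}^{-1}(\calW_0\wedge\calW^*)$.

\begin{assumption}\label{ass}\leavevmode
\begin{enumerate}
\item[\textbf{(i)}] $F$ has a density $f=F'$, and $\gamma f(\gamma)$ is strictly decreasing on $[a\kappa,\infty)$.
\item[\textbf{(ii)}] $\sum_ib^{d,i}\lambda_i<v\mu<\sum_ib^{d,i}\lambda_i+b^o\Lambda$.
\item[\textbf{(iii)}] $\Qn_0\to\calQ_0$ in probability.
\end{enumerate}
\end{assumption}

\begin{remark}
This is Assumption~3.3 of MNS with two relaxations. They require almost sure convergence in (iii), and they also assume that $a_i^+\ge a_i^-$ for all $i$. Dropping the latter condition matters when $N\ge2$ and the weights $\beta_i$ are equal. In that case $a_i^+=0<a_i^-$ for every exchange except the one with the largest rebate.
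\end{remark}

\paragraph{Convergence Theorem}
The following result contains Theorem~3.5 of MNS.

\begin{theorem}\label{LLN}
Under Assumption~\ref{ass}, the fluid equations \eqref{FE} have a unique solution $\calQ$, and $\Qn\to\calQ$ in probability, uniformly on compact time intervals. More precisely, there are constants $C$ and $L$ such that, for all $n\ge1$ and $T>0$,
\begin{equation}\label{rate}
\|\Qn-\calQ\|_T\le e^{LT}\big(|\Qn_0-\calQ_0|+\xi_{n,T}\big)
\end{equation}
for a random variable $\xi_{n,T}$ with $\EE[\xi_{n,T}^2]\le CT/n$.
\end{theorem}

\begin{remark}
The proof in Section~\ref{sec:lln} has no counterpart to the tightness result of MNS (their Proposition~4.5), their limit theorem for truncated systems (Proposition~4.6), or their final coupling. Their lower bound on the workload (Lemma~4.3) is derived from the monotonicity of each $\chi_i$. Ours needs only the sum in \eqref{chi}, which is monotone for every $F$.

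The closest general result is Theorem~4.1 of \citet{DN}. It assumes that the drift is Lipschitz on a neighborhood of a given fluid path, and its proof stops the process on leaving that neighborhood. Lemma~\ref{lem:lip} makes the stopping unnecessary. It also covers fluid paths whose workload touches $\kappa$, for which Assumption~\ref{ass}(i) does not supply such a neighborhood.
\end{remark}

\subsection{Stability of the Fluid Limit}

Assumption~\ref{ass}(i) forces $f>0$ on $[a\kappa,\infty)$. Hence $F'(a\calW^*)>0$, and $\calW^*$ is the only solution of \eqref{Wstar}. By \eqref{chi}, the inflow $b^{d,i}\lambda_i+b^o\Lambda\chi_i(q)$ at $q\in\calO$ is a function $g_i(\beta\cdot q)$ of the workload. Thus $\Psi$ has exactly one zero $\calQ^*$ in $\calO$, given by $\calQ^{i*}=c_i\calW^*g_i(\calW^*)$.

\begin{theorem}\label{GAS}
Suppose that Assumption~\ref{ass}(i) and (ii) hold. Then $\calQ^*$ is globally asymptotically stable for every $N\ge1$ and every $\beta\in\calO$. That is, every solution of the fluid equations with a nonzero initial state converges to $\calQ^*$ as $t\to\infty$, and solutions remain in any given neighborhood of $\calQ^*$ if they start close enough to $\calQ^*$.
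\end{theorem}

\begin{remark}
The initial state here need not be the one used to define $\kappa$. The theorem contains Theorem~3.10 of MNS (local stability) and their Theorem~3.11 (global stability for equal weights).
\end{remark}

\section{Proof of Theorem~\ref{LLN}}\label{sec:lln}

We first locate the fluid path. This step does not use Assumption~\ref{ass}(i).

\begin{lemma}\label{lem:K}
Equation \eqref{FE} has a solution on $[0,\infty)$. Every solution stays in a compact set $K\subset\calO$ on which $\beta\cdot q\ge\kappa$.
\end{lemma}

\begin{proof}
As long as a solution remains in $\calO$, \eqref{chi} and \eqref{Wstar} give
\begin{equation}\label{mass}
\frac{d}{dt}|\calQ_t|=b^o\Lambda\big(F(a\calW^*)-F(a\calW_t)\big).
\end{equation}
This is nonnegative if $|\calQ_t|\le\calW^*/\beta_{\max}$ and nonpositive if $|\calQ_t|\ge\calW^*/\beta_{\min}$. Therefore
\[
\frac{\calW_0\wedge\calW^*}{\beta_{\max}}\le|\calQ_t|\le\frac{\calW_0\vee\calW^*}{\beta_{\min}},
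\]
and so $\calW_t\ge\kappa$. It follows that $\dot\calQ^i_t\ge b^{d,i}\lambda_i-\calQ^i_t/(c_i\kappa)$, which yields
\[
\calQ^i_t\ge\calQ^i_0\wedge(b^{d,i}\lambda_ic_i\kappa)>0,\qquad i\in[N].
\]
The last two displays define $K$. Since $\Psi$ is continuous on $\calO$, Peano's theorem gives a solution that either exists for all times or leaves every compact subset of $\calO$ \citep[Chapter~II, Theorems~2.1 and~3.1]{Hartman}. We have just excluded the second alternative.
\end{proof}

The next lemma disposes of the singularity.

\begin{lemma}\label{lem:lip}
There is a constant $L$ such that
\[
|\Psi(x)-\Psi(y)|\le L|x-y|\qquad\text{for all }x\in\R^N_+\text{ and }y\in K.
\]
\end{lemma}

\begin{proof}
Choose $\delta>0$ with $K\subset[2\delta,\infty)^N$. If $|x-y|\ge\delta$, the constant $2\sup|\Psi|/\delta$ works. Otherwise $x$ and $y$ lie in the convex set $[\delta,\infty)^N$. On this set $|\partial_j\mu_i(q)|\le\mu\beta_j/(\beta\cdot q)\le\mu/\delta$, so $\mu_i$ is Lipschitz. For $\chi_i$, in view of \eqref{chi}, $a_i^-\ge a$ and $\beta\cdot y\ge\kappa$, it suffices to find $c$ such that
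\[
|F(s)-F(u)|\le c|s-u|\qquad\text{for all }s\ge0\text{ and }u\ge a\kappa.
\]
For $s\ge a\kappa$ this holds because $f\le f(a\kappa)$ on $[a\kappa,\infty)$, by Assumption~\ref{ass}(i). For $s<a\kappa$, split the increment at $a\kappa$. The quotient $(F(a\kappa)-F(s))/(a\kappa-s)$ is bounded because $F$ is bounded and differentiable at $a\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{LLN}]
Let $\calQ$ be a solution from Lemma~\ref{lem:K}. In the $n$-th system, dividing \eqref{queue} by $n$ gives
\begin{equation}\label{decomp}
\Qn_t=\Big(\Qn_0+\int_0^t\Psi(\Qn_s)ds+Z^{(n)}_t\Big)^+.
\end{equation}
The $i$-th coordinate of $Z^{(n)}_t$ is $Z^{d,i}_t+Z^{o,i}_t-Z^{m,i}_{\eta_i(t)}$, where
\begin{align*}
Z^{d,i}_t&=\tfrac1nA^{d,i,(n)}_t-b^{d,i}\lambda_it,&
Z^{o,i}_t&=\tfrac1nA^{o,i,(n)}_t-b^o\Lambda\int_0^t\chi_i(\Qn_s)ds,\\
Z^{m,i}_t&=\tfrac1nM^i(nt)-vt,&
\eta_i(t)&=\int_0^t\mu_i(\Qn_s)ds\le\mu t.
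\end{align*}
Since $|x^+-y|\le|x-y|$ for $y\in\R^N_+$, Lemma~\ref{lem:lip} shows that, for $t\le T$,
\[
|\Qn_t-\calQ_t|\le|\Qn_0-\calQ_0|+\|Z^{(n)}\|_T+L\int_0^t|\Qn_s-\calQ_s|\,ds.
\]
Gronwall's inequality gives \eqref{rate} with $\xi_{n,T}=\|Z^{(n)}\|_T$. The same estimate, with a second solution of \eqref{FE} in place of $\Qn$ and no noise term, proves uniqueness.

It remains to bound the noise. Recall that the integral of a predictable process $H$ against a compensated Poisson random measure with intensity $ds\,\nu(dz)$ is a martingale with second moment $\EE\int_0^t\!\int H^2d\nu\,ds$, provided that this quantity is finite \citep[Chapter~II.3]{IW}. The process $Z^{o,i}$ is such an integral. Its Poisson measure has the points $(\tau_k,\gamma_k,B^o_k)$, and its integrand is
\[
H(s,\gamma,b)=\frac bn\ind{i^*(\gamma,\Qn_{s-})=i}.
\]
Here the filtration is generated by these points, with the other primitives, which are independent of them, revealed at time zero. Hence $\EE[(Z^{o,i}_t)^2]\le\Lambda t\,\EE[(B^o_1)^2]/n$. The processes $Z^{d,i}$ and $Z^{m,i}$ are centered compound Poisson processes, so they are martingales in their own filtrations, with variances proportional to $t/n$. Finally, path by path,
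\[
\|Z^{(n)}\|_T\le\sum_{i=1}^N\big(\|Z^{d,i}\|_T+\|Z^{o,i}\|_T+\|Z^{m,i}\|_{\mu T}\big).
\]
Doob's inequality $\EE[\|Y\|_T^2]\le4\EE[Y_T^2]$, applied to each of these martingales, gives $\EE[\xi_{n,T}^2]\le CT/n$. Convergence in probability now follows from \eqref{rate} and Assumption~\ref{ass}(iii).
\end{proof}

\begin{remark}
The convergence also holds under two other possible readings of the setting of MNS.

(a) Instead of using \eqref{queue}, one may discard the unfilled part of each market order when it arrives. The two processes agree until a queue first empties. This does not happen by time $T$ on the event $\{\|\Qn-\calQ\|_T<\delta\}$, whose probability tends to one.

(b) One may require $f=F'$ only almost everywhere. The proof of Lemma~\ref{lem:lip} still applies to $x,y\in K$, so $\calQ$ is still unique. From any subsequence, extract one along which $\Qn_0\to\calQ_0$ and $\|Z^{(n)}\|_T\to0$ almost surely. The integrals in \eqref{decomp} are uniformly Lipschitz in $t$, so the paths $\Qn$ are relatively compact for $\|\cdot\|_T$ by the Arzel\`a--Ascoli theorem. By bounded convergence, each limit point solves \eqref{FE} until it leaves $\calO$. By the proof of Lemma~\ref{lem:K} it never leaves, so it equals $\calQ$.
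\end{remark}

\section{Proof of Theorem~\ref{GAS}}\label{sec:stab}

A solution started at a nonzero boundary point $q$ enters $\calO$ immediately, because $\Psi_i\ge b^{d,i}\lambda_i/2$ near $q$ whenever $q^i=0$. We may therefore assume that it starts in $\calO$. By Lemma~\ref{lem:K}, applied to its own initial state, it then stays in a compact subset of $\calO$. The constant $\kappa$ keeps its value from Assumption~\ref{ass}.

We rescale time by $v\mu$ and write $g_i$ for $g_i/(v\mu)$. The fluid equations become
\begin{equation}\label{ode}
\dot\calQ^i=g_i(\calW)-p_i,\qquad p_i=\frac{\beta_i\calQ^i}{\calW},\qquad\sum_{i=1}^Np_i=1.
\end{equation}
We first show that the inflows can be treated as monotone.

\begin{lemma}\label{lem:h}
There are continuous nonincreasing functions $h_i:(0,\infty)\to(0,\infty)$ such that $h_i=g_i$ near $\calW^*$, $\sum_ih_i(w)=1$ only for $w=\calW^*$, and every solution satisfies $g_i(\calW_t)=h_i(\calW_t)$ for all large $t$.
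\end{lemma}

\begin{proof}
If the weights are equal, only the exchange with the largest rebate receives optimized orders. It does so with probability $1-F(aw)$, so we can take $h_i=g_i$.

Otherwise $\kappa<\calW^*$, and we take $h_i(w)=g_i(w\vee\kappa)$. This function is nonincreasing by Assumption~\ref{ass}(i), since \eqref{chi} can be written as
\[
\chi_i(q)=\int_{a_i^-}^{a_i^+\vee a_i^-}sw\,f(sw)\,\frac{ds}s,\qquad w=\beta\cdot q.
\]
As \eqref{Wstar} has a unique solution, only the last assertion remains. The coordinates of a given solution are bounded below by some $\delta>0$, so $\calW_t\le\beta_{\max}|\calQ_t|-(\beta_{\max}-\beta_{\min})\delta$. Whenever $|\calQ_t|\le\calW^*/\beta_{\max}$, the workload is thus below $\calW^*$ by a fixed amount, and the derivative \eqref{mass} exceeds a positive constant. For all large $t$ we conclude that $|\calQ_t|\ge\calW^*/\beta_{\max}$, and hence $\calW_t\ge\kappa$.
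\end{proof}

For $w,p>0$ and $q\in\calO$, define
\[
\ell_i(w,p)=\max_{u>0}\Big\{\int_w^{uw}\frac{h_i(s)}s\,ds-p(u-1)\Big\},\qquad
\calL(q)=\sum_{i=1}^N\beta_i\,\ell_i\Big(\beta\cdot q,\frac{\beta_iq^i}{\beta\cdot q}\Big).
\]
The $u$-derivative of the expression in braces is $h_i(uw)/u-p$. The map $s\mapsto h_i(s)/s$ is a decreasing homeomorphism of $(0,\infty)$. Hence there is a unique maximizer $u_i=u_i(w,p)$, which is continuous in $(w,p)$ and characterized by
\begin{equation}\label{foc}
h_i(u_iw)=pu_i.
\end{equation}
Set $\theta_i=u_i-1$ and $\Delta_i=h_i(w)-h_i(u_iw)$. Then $\theta_i\Delta_i\ge0$, because $h_i$ is nonincreasing.

\begin{lemma}\label{lem:lyap}
The function $\calL$ is nonnegative and $C^1$, and it vanishes exactly at $\calQ^*$. Along any solution of $\dot\calQ^i=h_i(\calW)-p_i$, $i\in[N]$, in $\calO$,
\begin{equation}\label{identity}
\calW\,\frac d{dt}\calL(\calQ)=-\sum_{i=1}^N\Big(\beta_i^2\theta_i\Delta_i+p_i(\beta_i\theta_i-\dot\calW)^2\Big)\le0,
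\end{equation}
where $\theta_i$ and $\Delta_i$ are evaluated at $(\calW,p_i)$.
\end{lemma}

\begin{proof}
The choice $u=1$ shows that $\ell_i\ge0$. Equality holds exactly when $u_i=1$, that is, when $p=h_i(w)$. By Lemma~\ref{lem:h}, this happens for all $i$ exactly at $\calQ^*$.

The increment of $\ell_i$ between two points lies between the increments of the expression in braces with $u$ frozen at either of the two maximizers. As $u_i$ is continuous, $\ell_i$ is therefore $C^1$ and can be differentiated with $u$ held fixed:
\[
\partial_w\ell_i=-\Delta_i/w,\qquad\partial_p\ell_i=-\theta_i.
\]
Put $e_i=\beta_i\theta_i-\dot\calW$. By \eqref{foc} we have $\dot\calQ^i=\Delta_i+p_i\theta_i$, and so
\[
\calW\dot p_i=\beta_i\dot\calQ^i-p_i\dot\calW=\beta_i\Delta_i+p_ie_i.
\]
Since $\sum_i\dot p_i=0$, we also have $\sum_i\beta_i\theta_i\dot p_i=\sum_ie_i\dot p_i$. The chain rule now gives
\[
-\calW\,\frac d{dt}\calL(\calQ)=\sum_i\beta_i\Delta_i\dot\calW+\sum_ie_i(\beta_i\Delta_i+p_ie_i)
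=\sum_i\big(\beta_i^2\theta_i\Delta_i+p_ie_i^2\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{GAS}]
By Lemma~\ref{lem:h}, after a shift of time we may assume that \eqref{identity} holds for all $t\ge0$. The solution stays in a compact subset of $\calO$, so $p_i/\calW$ is bounded away from zero. As $\calL\ge0$, \eqref{identity} implies $\int_0^\infty e_i^2\,dt<\infty$. Moreover, $e_i^2$ is a continuous function of the state, and the state is Lipschitz in time. Thus $e_i^2$ is uniformly continuous and integrable, and it tends to zero (Barbalat's lemma).

Since $\calW$ is bounded, the mean value theorem provides times $t_k\in[k,2k]$ with $\dot\calW_{t_k}\to0$. Along these times $\beta_i\theta_i=e_i+\dot\calW\to0$ for every $i$. Hence $u_i\to1$, and $\calL(\calQ_{t_k})\to0$ by the definition of $\ell_i$. But $\calL(\calQ_t)$ is nonincreasing, so it tends to zero as $t\to\infty$. Every limit point of $\calQ_t$ is therefore a zero of $\calL$, which proves that $\calQ_t\to\calQ^*$.

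Finally, take any closed ball around $\calQ^*$ in $\calO$ that is small enough for $g_i(\beta\cdot q)=h_i(\beta\cdot q)$ to hold on it for all $i$. The function $\calL$ has a positive minimum on the boundary of this ball. A solution started close enough to $\calQ^*$ has a smaller value of $\calL$, so by \eqref{identity} it never reaches the boundary.
\end{proof}

\begin{thebibliography}{9}

\bibitem[Bramson(1996)]{Bramson}
M.~Bramson. Convergence to equilibria for fluid models of head-of-the-line proportional processor sharing queueing networks. \emph{Queueing Systems}, 23:1--26, 1996.

\bibitem[Darling and Norris(2008)]{DN}
R.~W.~R. Darling and J.~R. Norris. Differential equation approximations for Markov chains. \emph{Probability Surveys}, 5:37--79, 2008.

\bibitem[Hartman(1964)]{Hartman}
P.~Hartman. \emph{Ordinary Differential Equations}. Wiley, 1964.

\bibitem[Ikeda and Watanabe(1989)]{IW}
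N.~Ikeda and S.~Watanabe. \emph{Stochastic Differential Equations and Diffusion Processes}. North-Holland, second edition, 1989.

\bibitem[Kurtz(1970)]{Kurtz}
T.~G. Kurtz. Solutions of ordinary differential equations as limits of pure jump Markov processes. \emph{Journal of Applied Probability}, 7:49--58, 1970.

\bibitem[Maglaras et~al.(2021)]{MMZ}
C.~Maglaras, C.~C. Moallemi, and H.~Zheng. Queueing dynamics and state space collapse in fragmented limit order book markets. \emph{Operations Research}, 69(4):1324--1348, 2021.

\bibitem[Massouli\'e(2007)]{Massoulie}
L.~Massouli\'e. Structural properties of proportional fairness: stability and insensitivity. \emph{Annals of Applied Probability}, 17(3):809--839, 2007.

\bibitem[Muhle-Karbe et~al.(2024)]{MNS}
J.~Muhle-Karbe, E.~Neuman, and Y.~Shadmi. Fluid-limits of fragmented limit-order markets. arXiv:2407.04354, 2024.

\bibitem[Zames and Falb(1968)]{ZF}
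G.~Zames and P.~L. Falb. Stability conditions for systems with monotone and slope-restricted nonlinearities. \emph{SIAM Journal on Control}, 6(1):89--108, 1968.

\end{thebibliography}

\end{document}
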